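\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Moduli of continuity of fractional local time]{Central Limit Theorems for the Spatial Moduli of Continuity of Fractional Brownian Local Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove central limit theorems for the integrated powers of the spatial increments of fractional Brownian local time. For Hurst index $H\in(2/5,2/3)$, all integer powers $q\ge2$, centered by Hermite polynomials, converge jointly and stably to mixed Gaussian limits. This extends theorems of Chen, Li, Marcus and Rosen, of Rosen and of Campese from Brownian motion to processes without the Markov property. For the $L^2$ modulus we find the limit for every $H>2/5$. It is mixed Gaussian for $H<4/5$, of Rosenblatt type for $H>4/5$, and the sum of the two at $H=4/5$. The proofs combine the Clark--Ocone formula with expansions of conditional moments up to order three.
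\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion with Hurst index $H$ and $\E[B_1^2]=1$. Let $L_t^x$ be its jointly continuous local time, and write $L^x=L_1^x$. In the Brownian case $H=1/2$, Chen, Li, Marcus and Rosen~\cite{CLMR} proved that, as $h\to0$,
\begin{equation}\label{clmr}
h^{-3/2}\Big(\int(L^{x+h}-L^x)^2\,dx-4h\Big)\xrightarrow{\mathcal L}\Big(\frac{64}{3}\int(L^x)^2dx\Big)^{1/2}Z,
\end{equation}
where $Z$ is a standard Gaussian variable independent of $B$. Rosen~\cite{Ros} obtained the analogue for the third power and conjectured one for the fourth. Hu and Nualart~\cite{HN1,HN2} reproved both theorems with the Clark--Ocone formula.

All integer powers $q\ge2$ were then treated by Campese~\cite{Cam}. With $P_q(z,v)$ denoting the Hermite polynomial of degree $q$ and variance $v$, his result reads
\begin{equation}\label{campese}
h^{-\frac{q+1}2}\int P_q\Big(L^{x+h}-L^x,\,4\int_x^{x+h}L^y\,dy\Big)dx\xrightarrow{\mathcal L}\Big(\frac{2^{2q+1}q!}{q+1}\int(L^x)^qdx\Big)^{1/2}Z.
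\end{equation}
It was extended to general functions of the increments in~\cite{CLP}, and \eqref{clmr} was extended to L\'evy processes in~\cite{MR}. These works rely on the Markov property, or on the fact that Brownian local time is a semimartingale in $x$.

Neither tool is available for $H\ne1/2$. Hu, Nualart and Xu~\cite{HNX} and Jaramillo, Nourdin, Nualart and Peccati~\cite{JNNP} described the fluctuations of additive functionals of $B$ near a single level. Limit theorems for the self-intersection local time, with Rosenblatt limits for large $H$, are due to Jaramillo and Nualart~\cite{JN}. As far as we know, the fractional analogues of \eqref{clmr} and \eqref{campese} have remained open.

To describe our results, put
\[
\beta=\frac{1-H}{2H},\qquad \Delta_t^x=\frac{L_t^{x+h/2}-L_t^{x-h/2}}{h^\beta},\qquad \bar L_t^x=\frac{L_t^{x+h/2}+L_t^{x-h/2}}2 .
\]
For $H>2/5$, that is $\beta<3/4$, let $p_\tau$ be the density of $B_\tau$ and set
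\begin{gather*}
\lambda=4\int_0^\infty\big(p_\tau(0)-p_\tau(1)\big)d\tau=\frac{2^{2-\beta}\,\Gamma(1-\beta)}{\sqrt{2\pi}\,(1-H)},\\
\rho(z)=\tfrac12\big(|z+1|^{2\beta}+|z-1|^{2\beta}-2|z|^{2\beta}\big),\qquad \sigma_q^2=q!\,\lambda^q\int\rho(z)^q\,dz .
\end{gather*}
The last integral converges for $q\ge2$, since $|\rho(z)|\le C(1+|z|)^{2\beta-2}$. Our main result, Theorem~\ref{main}, states that for $2/5<H<2/3$, jointly in $q\ge2$,
\begin{equation}\label{result}
h^{-1/2}\int P_q(\Delta_1^x,\lambda\bar L_1^x)\,dx\longrightarrow\sigma_q\Big(\int(L^x)^qdx\Big)^{1/2}Z_q\quad\text{stably},
\end{equation}
where the $Z_q$ are independent standard Gaussian variables, independent of $B$. For $q=2$, Theorem~\ref{square} extends \eqref{result} to $2/5<H<4/5$ and identifies the different limits for $H\ge4/5$. Other time horizons follow by self-similarity.

We view $\Delta_1^x$ as the terminal value of a martingale in time, as in~\cite{HN1,JNNP}. We then apply Hermite polynomials to this martingale and its bracket, as was done in~\cite{Cam} in the space variable. This gives \eqref{result} for every $H>2/5$, but with the bracket in place of $\lambda\bar L$ (Theorem~\ref{bracket}). The difference between the two is of order $h^\beta$, which for $H>1/2$ exceeds the fluctuations we want to see. We show that it averages out in $x$, by a cancellation in the third conditional moment.

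Two ranges are not covered. We do not treat $H\le2/5$, where $\int\rho^2$ diverges or the normalization changes. For $q\ge3$ and $H\ge2/3$ we obtain only the version centered with the bracket.

Section~\ref{prelim} contains notation and the Gaussian estimates. The central limit theorems are proved in Section~\ref{results}. Section~\ref{two} is devoted to the $L^2$ modulus, and Section~\ref{examples} spells out the lowest powers.

\section{Preliminaries}\label{prelim}

Throughout, $0<\beta<3/4$ and $0<h\le1/2$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Fractional Brownian motion and its local time}

Let $W$ be a two-sided Brownian motion, $(\F_t)$ the completed filtration of its increments, and $\E_t=\E[\,\cdot\mid\F_t]$. We use the representation
\[
B_t=\int\big(\kappa(t-v)-\kappa(-v)\big)dW_v,\qquad\kappa(\tau)=c_H\tau^{H-1/2}1_{\{\tau>0\}},
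\]
and write $Y_s(u)=\E_sB_u$ for $u\ge s\ge0$. Given $\F_s$, the variable $B_u$ is Gaussian with mean $Y_s(u)$ and variance $c_H^2(u-s)^{2H}/(2H)$.

To a time lag $\tau$ we always attach the spatial scale $r=\tau^H$. Then
\begin{equation}\label{scales}
\tau^{1-H}=r^{2\beta},\qquad\tau^{1/2}=r^{\beta+1/2},\qquad\frac{d\tau}{r}=\frac1H\,r^{2\beta}\,\frac{dr}r .
\end{equation}
Integration by parts shows that $Y_s'(u)$ is a constant multiple of $\int_{-\infty}^s(u-v)^{H-5/2}(W_s-W_v)dv$. The modulus of continuity of $W$ therefore yields a variable $\Lambda\ge1$ with all moments finite such that, for $s\in[0,1]$ and $\tau\in(0,1]$,
\begin{equation}\label{drift}
|Y_s'(s+\tau)|\le\Lambda\tau^{H-1}\log(e/\tau),\qquad|Y_s(s+\tau)-B_s|\le\Lambda r\log(e/r).
\end{equation}
We also use the classical bounds (see~\cite{GH}), valid for all $k\ge1$ with $c$ independent of $k$,
\begin{equation}\label{holder}
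\|L_t^x-L_s^x\|_k\le C_k|t-s|^{1-H},\qquad\Big\|\sup_{t\le1}|L_t^x-L_t^y|\Big\|_k\le C_k|x-y|^c .
\end{equation}

For an interval $I$, possibly a single point, put
\[
\psi_{s,r}(x)=\sum_\pm\exp\Big(-c\,\frac{(x\pm h/2-Y_s(s+\tau))^2}{r^2}\Big),\qquad\Psi_{s,r}(I)=\sup_{x\in I}\psi_{s,r}(x).
\]
The constant $c$ in $\psi$ may also decrease from line to line.

\begin{lemma}\label{occ}
For $r\le1$ and $k\ge1$ we have $\big\|\int_0^1\Psi_{s,r}(I)^2ds\big\|_k\le C_k(r+|I|)$.
\end{lemma}

\begin{proof}
If $s-v\ge\tau$, the conditional variance of $Y_s(s+\tau)$ given $\F_v$ is at least $c(s-v)^{2H}$. Hence $\E_v\int_v^1\Psi_{s,r}(I)^2ds\le4\tau+C(r+|I|)\le C(r+|I|)$. Now write the $k$th moment as an iterated integral and condition successively.
\end{proof}

\subsection{Asymptotic notation and stable convergence}\label{notation}

We write $X\prec a$, or $X=O_\prec(a)$, if $\|X\|_k\le C_{k,\varepsilon}h^{-\varepsilon}a$ for all $k\ge1$ and $\varepsilon>0$, uniformly in the remaining parameters. This relation is preserved by products, and by maxima over a number of variables that is polynomial in $1/h$.

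We will consider fields $X^x$ built from the local time by conditional expectations, brackets and products. We have $L^x=0$ unless $\sup_{t\le1}|B_t|\ge|x|$. By \eqref{holder} and the inequalities of Doob and Burkholder--Davis--Gundy (BDG), these fields satisfy
\[
\|X^x\|_k\le C_kh^{-C}e^{-c_kx^2},\qquad\|X^x-X^y\|_k\le C_kh^{-C}|x-y|^c .
\]
So the region $|x|>\log(1/h)$ is negligible. With Kolmogorov's criterion, a bound $X^x\prec h^b$ implies $\int|X^x|dx\prec h^b$ and $\sup_x|X^x|\prec h^b$. We use this without further comment.

The \emph{kernel} of a martingale $X_0+\int K\,dW$ is the process $K$. Stable convergence always refers to $\F_1$.

\begin{theorem}[{\cite[Theorem IX.7.3]{JS}}]\label{stable}
Let $N^h$ be $\R^d$-valued, square-integrable, continuous $(\F_t)$-martingales with $N_0^h=0$. Suppose that, in probability for each $t\le1$, $\langle N_i^h,W\rangle_t\to0$ and $\langle N_i^h,N_j^h\rangle_t\to\Sigma_{ij}(t)$, where $\Sigma$ is continuous. Then $N_1^h$ converges stably to $\Sigma(1)^{1/2}Z$, where $Z$ is a standard Gaussian vector independent of $\F_1$.
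\end{theorem}

\subsection{Hermite polynomials}

The polynomials $P_q$ are defined by $e^{\theta z-\theta^2v/2}=\sum_q\theta^qP_q(z,v)/q!$. Thus $\partial_vP_q=-\binom q2P_{q-2}$ and
\begin{equation}\label{binom}
P_q(z+z',v+v')=\sum_i\binom qiP_{q-i}(z,v)P_i(z',v').
\end{equation}
For continuous martingales $M,M'$, define $U_{a,b}$ by
\[
\exp\big(\theta M+\theta'M'-\tfrac12\langle\theta M+\theta'M'\rangle\big)=\sum_{a,b}\frac{\theta^a\theta'^b}{a!\,b!}U_{a,b}.
\]
Then $U_{a,0}=P_a(M,\langle M\rangle)$ and $dU_{a,b}=aU_{a-1,b}\,dM+bU_{a,b-1}\,dM'$. Comparing generating functions gives
\begin{equation}\label{product}
U_{a,0}\,U_{0,b}=\sum_jj!\binom aj\binom bj\langle M,M'\rangle^j\,U_{a-j,b-j}.
\end{equation}

\subsection{Conditional densities}

Fix $j\le3$ and times $s=u_0<u_1<\dots<u_j\le1$. Put
\[
w_g(r)=\min\{1,(h/r)^g\},\qquad\tau_i=u_i-u_{i-1},\qquad r_i=\tau_i^H,\qquad a_i=w_1(r_i),
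\]
and $a_{j+1}=0$. We compare three densities.
\begin{itemize}
\item $f$ is the conditional density of $(B_{u_1},\dots,B_{u_j})$ given $\F_s$.
\item For $b<j$, $f^{(b)}$ keeps the conditional law of $(B_{u_1},\dots,B_{u_b})$. The later increments are independent of this vector and have their unconditional joint law.
\item For $j=2$, $f^\otimes$ is the product of the two marginals of $f$.
\end{itemize}
For $S\subseteq\{1,\dots,j\}$ define
\[
D_Sf=\sum_{e\in\{\pm1\}^j}\Big(\prod_{i\in S}e_i\Big)f\big(x+e_1\tfrac h2,\dots,x+e_j\tfrac h2\big).
\]
Summing over the last sign gives
\begin{equation}\label{last}
D_{12}f^{(1)}=\big(p_{\tau_2}(0)-p_{\tau_2}(h)\big)D_\emptyset f,\qquad D_{123}f^{(2)}=\big(p_{\tau_3}(0)-p_{\tau_3}(h)\big)D_1f,
\end{equation}
where the last time is omitted from $f$ on the right-hand sides.

If $F$ is a function of $Y_s$, then $\dot F$ denotes its derivative in the direction $\kappa(\cdot-s)$, and $[F]=|F|+\tau_1^{1/2}|\dot F|$. The symbol $\lesssim$ denotes an inequality up to a factor $C\Lambda^C\log^C(e/(hr_1))$.

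\begin{lemma}\label{dens}
Let $\Phi=\psi_{s,r_1}(x)/(r_1\cdots r_j)$ and $a_S=\prod_{i\in S}(a_i+a_{i+1})$.
\begin{enumerate}[a)]
\item $[D_Sf]+[D_Sf^{(b)}]\lesssim\Phi\,a_S$.
\item If $r_l\le r_b$ for all $l>b$, then $[D_S(f-f^{(b)})]\lesssim\Phi\,a_S\max_{l>b}(r_l/r_b)^{\min(1,2\beta)}$.
\item Let $j=2$. If $r_2\le r_1$, then $[D_{12}f^\otimes]\lesssim\Phi\,a_1^2\,r_2/r_1$. If $r_2>r_1$, then $[D_{12}(f-f^\otimes)]\lesssim\Phi\,a_1a_2(r_1/r_2)^{\beta+1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_i=(B_{u_i}-B_{u_{i-1}})/r_i$, and let $Q$ be the conditional covariance matrix of $\xi$ given $\F_s$. Its entries are bounded by $1$. Since $\operatorname{Var}(\xi_i\mid\F_{u_{i-1}})=c_H^2/(2H)$, its determinant is bounded below. So $c\le Q\le C$, and
\[
f(z)=\frac1{r_1\cdots r_j}\,\varphi_{m,Q}\Big(\frac{z_1}{r_1},\frac{z_2-z_1}{r_2},\dots\Big),
\]
where $\varphi_{m,Q}$ is the Gaussian density with mean $m_1=Y_s(u_1)/r_1$, $m_i=\E_s\xi_i$ for $i\ge2$. Every derivative of $\varphi_{m,Q}(\zeta)$ in $(\zeta,m,Q)$ is bounded by $Ce^{-c(\zeta_1-m_1)^2}$. The density $f^{(b)}$ has the same form, with $m_l=0$ for $l>b$ and a block diagonal matrix.

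a) Let $i\in S$. If $a_i+a_{i+1}\ge1$, bound the sum over $e_i$ by absolute values. Otherwise write it as the integral of $\partial_{z_i}$ over an interval of length $h$, which gains the factor $a_i+a_{i+1}$. The dot derivative is $\sum_i\dot m_i\partial_{m_i}$. For $u\ge u_1$ we have $|\kappa'(u-s)|\le C\tau_1^{-1/2}(u-s)^{H-1}$, so $|\dot m_i|\le C\tau_1^{-1/2}$ for all $i$. This proves a).

b) Let $l>b$. By \eqref{drift} and the bound on $\kappa'$,
\[
[m_l]\lesssim(\tau_l/\tau_b)^{1-H}=(r_l/r_b)^{2\beta}.
\]
The bound $|\kappa'(\tau)|\le C\tau^{H-3/2}$ also gives $\|\E_{u_{b-1}}\xi_l\|_2\le C(r_l/r_b)^{2\beta}$. This controls $Q_{il}$ for $i<b$, as well as the differences $Q_{il}-\E[\xi_i\xi_l]$ for all $i$. Finally, with $t=u_l-u_b\le2\tau_b$ and $t'=u_{l-1}-u_b$,
\[
2r_br_l\,|\E[\xi_b\xi_l]|=\big|(\tau_b+t)^{2H}-(\tau_b+t')^{2H}-t^{2H}+t'^{2H}\big|\le C\tau_l\tau_b^{2H-1}+2r_lt^H .
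\]
So the parameters of $f$ and $f^{(b)}$ differ by at most the stated factor. Interpolate linearly between them and argue as in a).

c) If $r_2\le r_1$, both marginals have standard deviation of order $r_1$, and each difference gains a factor $a_1$. If $r_2>r_1$, use the coordinates $(z_1/r_1,z_2/r_2)$. The Gaussian densities $f$ and $f^\otimes$ are then uniformly nondegenerate and differ only in the off-diagonal covariance. This entry is
\[
\frac1{r_1r_2}\int_0^{\tau_1}\kappa(v)\kappa(v+\tau_2)dv\le C(\tau_1/\tau_2)^{1/2}.
\]
Interpolate as in b).
\end{proof}

\subsection{Conditional moments}

To account for the finite time horizon, put
\[
\lambda_u=4h^{-2\beta}\int_0^{1-u}\big(p_\tau(0)-p_\tau(h)\big)d\tau,\qquad\tilde L_t^x=\int_0^t\lambda_u\,d\bar L_u^x,
\]
and let $\gamma=\min(2\beta,2-2\beta)$. By scaling, $0\le\lambda-\lambda_u\le Cw_{2-2\beta}((1-u)^H)$. A dyadic decomposition of $1-u$ and \eqref{holder} give
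\begin{equation}\label{end}
\sup_t|\tilde L_t^x-\lambda\bar L_t^x|\prec h^\gamma .
\end{equation}
We often drop the superscript $x$. For $j\le3$ define
\[
\Theta_j(s)=\E_s\big[P_j(\Delta_1-\Delta_s,\tilde L_1-\tilde L_s)\big],\qquad\Pi=\Theta_2-\Theta_1^2 .
\]
These are integrals of the quantities $D_Sf$ over the times $u_i$.

\begin{lemma}\label{clark}
The process $\Theta_j$ is a continuous semimartingale with martingale part $\int\dot\Theta_j\,dW$.
\end{lemma}

\begin{proof}
First mollify the local times in space. By \eqref{binom},
\[
\E_sP_j(\Delta_1,\tilde L_1)=\sum_i\binom jiP_{j-i}(\Delta_s,\tilde L_s)\,\Theta_i(s).
\]
The Malliavin derivative at time $s$ annihilates $\Delta_s$ and $\tilde L_s$, and maps $B_u$ to $\kappa(u-s)$. By the Clark--Ocone formula~\cite[Section 1.3]{Nua}, the kernel of this martingale is the same sum with $\dot\Theta_i$ in place of $\Theta_i$.

For fixed $h$ the mollification can be removed by dominated convergence. Indeed, uniformly in the levels $z$, Lemma~\ref{occ} bounds the $L^k(\Omega;L^2(ds))$ norm of $\dot f(z)$ by the integrable function $C\tau_1^{-1/2}r_1^{1/2}/(r_1\cdots r_j)$. Since $\Delta$ and $\tilde L$ are continuous and of finite variation, the claim follows by induction on $j$.
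\end{proof}

\begin{definition}
A process $F_s^x=\int_0^{1-s}F_{s,\tau_1}^x\,d\tau_1$ has \emph{weight} $w$ if $[F_{s,\tau_1}^x]\lesssim w(r_1)\,r_1^{-1}\psi_{s,r_1}(x)$.
\end{definition}

Suppose that $F$ has weight $h^bw_g$. For $a>0$, the integral $\int_0^1r^aw_g(r)\,dr/r$ is of order $h^{\min(a,g)}$ up to a logarithm. Minkowski's inequality, \eqref{scales} and Lemma~\ref{occ} then give, for $1\le k\le\infty$,
\begin{equation}\label{weights}
\begin{gathered}
\sup_s\|F_s\|_{L^k(dx)}\prec h^{b+\min(2\beta+1/k,\,g)},\qquad\|\dot F^x\|_{L^2(ds)}\prec h^{b+\min(\beta,g)},\\
\sup_s\|\dot F_s\|_{L^1(dx)}\prec h^{b+\min(\beta+1/2,\,g)} .
\end{gathered}
\end{equation}

\begin{proposition}\label{moments}\hfill
\begin{enumerate}[a)]
\item $\Theta_1$ has weight $h^{-\beta}w_1$.
\item $\Pi$ has weight $w_\gamma$.
\item If $\beta\le1/2$, then $\Theta_3$ has weight $h^\beta w_{\gamma'}$. Here $\gamma'=\min(2\beta,1-2\beta)$ for $\beta<1/2$, and $\gamma'=1$ for $\beta=1/2$.
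\end{enumerate}
\end{proposition}

\begin{proof}
Part a) is Lemma~\ref{dens}a) with $j=1$. Below, each lag $\tau_i$ with $i\ge2$ is integrated together with the factor $1/r_i$ of $\Phi$. By \eqref{scales}, this amounts to integrating against $d\nu(r)=r^{2\beta}dr/r$ on $(0,1]$.

b) The first identity in \eqref{last} gives $\E_s[\tilde L_1-\tilde L_s]=2h^{-2\beta}\iint D_{12}f^{(1)}$. Hence
\begin{equation}\label{pi}
\Pi_s=2h^{-2\beta}\iint_{s<u_1<u_2<1}D_{12}\big(f-f^{(1)}-f^\otimes\big)\,du_1du_2 .
\end{equation}
On $\{r_2\le r_1\}$, apply Lemma~\ref{dens}b) to $f-f^{(1)}$ and Lemma~\ref{dens}c) to $f^\otimes$. The resulting weight is at most
\[
h^{-2\beta}\int_0^{r_1}w_1(r)^2(r/r_1)^{\min(1,2\beta)}d\nu(r)\lesssim w_\gamma(r_1).
\]
On $\{r_2>r_1\}$, apply Lemma~\ref{dens}c) to $f-f^\otimes$. Since $[D_{12}f^{(1)}]\lesssim\Phi a_2^2$ by \eqref{last}, the weight is at most
\[
h^{-2\beta}\int_{r_1}^1\Big(w_1(r)^2+a_1w_1(r)(r_1/r)^{\beta+1/2}\Big)d\nu(r)\lesssim w_{2-2\beta}(r_1).
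\]

c) Since $P_3(z,v)=z^3-3zv$, we have
\begin{equation}\label{third}
\Theta_3=6h^{-3\beta}\iiint D_{123}f-\tfrac32h^{-\beta}\iint\lambda_{u_2}D_1f-\tfrac32h^{-\beta}\iint\lambda_{u_1}D_2f .
\end{equation}
By \eqref{last}, the first two terms combine, for fixed $u_1$ and $u_2$, into $6h^{-3\beta}\int D_{123}(f-f^{(2)})\,du_3$.

If $\beta=1/2$, the increments are independent, so this combination vanishes. In the third term $[D_2f]\lesssim\Phi a_1a_2^2$, which gives the weight $h^\beta w_1$.

Now let $\beta<1/2$, so that $\int w_1\,d\nu\le Ch^{2\beta}$ and
\begin{equation}\label{tail}
\int_{r_1}^1w_1\,d\nu\le Ch^{2\beta}w_{1-2\beta}(r_1).
\end{equation}

\emph{The region $r_2>r_1$.} By \eqref{tail}, the third term of \eqref{third} has weight $h^\beta w_{1-2\beta}$. By Lemma~\ref{dens}, $[D_{123}(f-f^{(2)})]$ is at most $\Phi a_1a_3^2(r_3/r_2)^{2\beta}$ if $r_3\le r_2$, and at most $\Phi a_1a_2a_3$ otherwise. Integration in $r_3$ produces the factor $h^{2\beta}w_{2\beta}(r_2)$. As $\int w_{2\beta}\,d\nu\lesssim h^{2\beta}$, the first two terms together have weight $h^\beta w_1$.

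\emph{The region $r_2\le r_1$.} We treat the three terms separately. In each of them $a_S\le4\prod_{i\ge2}a_i$, which gives the weight $h^\beta$. This suffices if $r_1\le h$, so assume $r_1>h$. The part $r_3>r_1$ is covered by \eqref{tail}. On the rest we claim that, with $r_*=\max(h,r_2,\dots,r_j)$,
\begin{equation}\label{gain}
[D_Sf]\lesssim\Phi\,(r_*/r_1)^{2\beta}\prod_{i\ge2}a_i .
\end{equation}
For $f-f^{(1)}$ this is Lemma~\ref{dens}b). Next, $f^{(1)}$ is the product of the first marginal $f_1(z_1)$ and an even function $g$ of the increments. As $|S|$ is odd, pairing $e$ with $-e$ gives
\[
D_Sf^{(1)}=\big(f_1(x+\tfrac h2)-f_1(x-\tfrac h2)\big)\sum_{e:\,e_1=1}\Big(\prod_{i\in S}e_i\Big)\,g\big((e_2-e_1)\tfrac h2,\dots\big).
\]
Thus $[D_Sf^{(1)}]\lesssim\Phi\,a_1a_{S\setminus\{1\}}\le2\Phi\,(a_1/a_2)\prod_{i\ge2}a_i$. Since $a_1/a_2\le r_*/r_1\le1$, this proves \eqref{gain}. The proof is completed by
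\[
\int_0^{r_1}w_1(r)\Big(\frac{\max(h,r)}{r_1}\Big)^{2\beta}d\nu(r)\lesssim h^{2\beta}w_{\gamma'}(r_1).\qedhere
\]
\end{proof}

\section{Main results}\label{results}

Put $\alpha=\max(\beta,1/2)$ and $\delta=\min(\beta,2-2\beta)$. We work with the martingale $M_t^x=\E_t\Delta_1^x=\Delta_t^x+\Theta_1(t)$, its kernel $G=\dot\Theta_1$, and its bracket $V_t^x=\int_0^t(G_s^x)^2ds$. Proposition~\ref{moments}a) and \eqref{weights} give
\begin{equation}\label{sizeM}
\sup_{x,t}\big(|M_t^x|+V_t^x\big)\prec1,\qquad\sup_s\|G_s\|_{L^1(dx)}\prec h^{1-\alpha},\qquad\|M_0\|_{L^k(dx)}\prec h^{1-\alpha},
\end{equation}
the last bound for $k=2$ and for $k=1/(1-\alpha)$.

Since $\E_t[V_1-V_t]$ is the conditional variance of $\Delta_1$, the martingale
\[
R_t=\E_t[V_1-\tilde L_1]=V_t-\tilde L_t+\Pi_t
\]
has kernel $K=\dot\Pi$, by Lemma~\ref{clark}. Proposition~\ref{moments}b), \eqref{weights}, BDG and \eqref{end} give
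\begin{equation}\label{sizeR}
\sup_{x,t}|\Pi_t^x|+\sup_s\|K_s\|_{L^1(dx)}\prec h^\gamma,\qquad\sup_{x,t}\big(|R_t^x|+|V_t^x-\lambda\bar L_t^x|\big)\prec h^\delta .
\end{equation}
The last bound holds for every lag $h$. Apply it to the lags $h|z+1|$, $h|z|$ and $h|z-1|$, polarize, and use \eqref{holder}. For $(1+|z|)h\le1/2$ this gives
\begin{equation}\label{cross}
\sup_t\big|\langle M^x,M^{x+hz}\rangle_t-\lambda\rho(z)L_t^x\big|\prec(1+|z|)^Ch^c .
\end{equation}

We split the kernel $G$ into scales. Let $\phi$ be the conditional density of $B_{s+\tau}$ given $\F_s$. Then $G_s=\int_0^1G_{s,r}\,dr/r$, where
\begin{equation}\label{Gsr}
G_{s,r}^x=-\frac{\tau\kappa(\tau)}{Hh^\beta}\big(\phi'(x+\tfrac h2)-\phi'(x-\tfrac h2)\big)1_{\{\tau\le1-s\}} .
\end{equation}
With $\mu(r)=h^{-\beta}r^{\beta-1/2}w_1(r)$ we have
\begin{equation}\label{Gbound}
|G_{s,r}^x|+r|\partial_xG_{s,r}^x|\le C\mu(r)\psi_{s,r}(x).
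\end{equation}
For $r_0\ge h$, with all integrals restricted to $r\le1$,
\begin{equation}\label{mu}
\int_0^{r_0}r\mu(r)\frac{dr}r\prec h^{1-\alpha}r_0^{\alpha-1/2},\qquad\int_{r_0}^\infty r^{1/2}\mu(r)\frac{dr}r\prec h^{1-\alpha}r_0^{\alpha-1}.
\end{equation}

The next lemma shows that Hermite martingales average out in space. Put $\omega(r)=\min(r,h^{1-\alpha}r^\alpha)$.

\begin{lemma}\label{average}
Let $|y|\le1$ and $(a,b)\ne(0,0)$. Let $X^x$ be the martingale $U_{a,b}$ formed from $M^x$ and $M^{x+y}$. Then
\[
\sup_t\,\sup_I\,\frac1{\omega(|I|)}\Big|\int_IX_t^x\,dx\Big|\prec1,
\]
where $I$ ranges over all bounded intervals.
\end{lemma}

\begin{proof}
By \eqref{sizeM}, $\sup_{x,t}|X_t^x|\prec1$, which settles the case $|I|\le h$. Now fix $I$ with $|I|\ge h$. There is $\mathcal K\prec1$ such that $|X_0^x|\le\mathcal K(|M_0^x|+|M_0^{x+y}|)$ and the kernel of $X^x$ is at most $\mathcal K(|G_s^x|+|G_s^{x+y}|)$. H\"older's inequality and \eqref{sizeM} give $\int_I|X_0^x|dx\prec\omega(|I|)$. By \eqref{Gbound},
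\[
\int_I|G_{s,r}^x|dx\le C\mu(r)\min(r,|I|)\,\Psi_{s,r}(I).
\]
Lemma~\ref{occ} and \eqref{mu} with $r_0=|I|$ then yield
\[
\Big\|\int_I|G_s^x|dx\Big\|_{L^2(ds)}\prec\int_0^1\mu(r)\min(r,|I|)(r+|I|)^{1/2}\frac{dr}r\prec\omega(|I|).
\]
BDG gives the claim for the fixed interval $I$. Take the maximum over intervals with endpoints in $h\mathbb Z\cap[-1/h,1/h]$. Rounding the endpoints of a general interval costs $O_\prec(h)$.
\end{proof}

\begin{theorem}[Centering with the bracket]\label{bracket}
Let $2/5<H<1$. Then, jointly for any finite set of integers $q\ge2$,
\[
h^{-1/2}\int P_q(\Delta_1^x,V_1^x)\,dx\longrightarrow\sigma_q\Big(\int(L^x)^qdx\Big)^{1/2}Z_q\quad\text{stably}.
\]
\end{theorem}

\begin{proof}
Let $U_{q,t}^x=P_q(M_t^x,V_t^x)$ and $N_{q,t}=h^{-1/2}\int U_{q,t}^x\,dx$. By \eqref{sizeM}, $N_{q,0}\prec h^{3/2-2\alpha}$, which tends to zero. By the stochastic Fubini theorem, the kernel of $N_q$ is $qh^{-1/2}J_{q,s}(\R)$, where
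\[
J_{q,s}(I)=\int_IU_{q-1,s}^x\,G_s^x\,dx .
\]
We verify the conditions of Theorem~\ref{stable}. Fix a small $\eta>0$. Put $r_0=h^{1-\eta}$, $D=h^{1-3\eta}$ and $I_a=[a,a+D]$. Let $\widetilde G_s=\int_0^{r_0}G_{s,r}\,dr/r$, and define $\widetilde J$ like $J$, with $\widetilde G$ in place of $G$. By \eqref{mu}, $\|\widetilde G_s\|_{L^1(dx)}\prec h^{1/2-\eta/4}$.

\emph{Step 1: localization.} Cut $I$ into pieces of length at most $r$ and integrate by parts on each. Lemma~\ref{average} and \eqref{Gbound} give, for some $\mathcal K\prec1$,
\[
\Big|\int_IU_{q-1,s}^x\,G_{s,r}^x\,dx\Big|\le\mathcal K\,\mu(r)\,\omega(\min(r,|I|))\,\Psi_{s,r}(I).
\]
For $I=\R$ this is at most $2\mathcal K\mu(r)\omega(r)$. For $I=I_a$, its norm in $L^2(da/D)$ is at most $C\mathcal K\mu(r)\omega(r)$. Here we use that $\Psi_{s,r}(I_a)$ has norm at most $C(1+r/D)^{1/2}$, and that $\alpha\ge1/2$. Moreover,
\[
\mu(r)\omega(r)=h^{1/2}\min\big\{(r/h)^{\beta+1/2},\,(h/r)^{3/2-\alpha-\beta}\big\},
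\]
and $3/2-\alpha-\beta>0$ because $\beta<3/4$. Integrating in $r$, we get
\begin{equation}\label{J}
|J_{q,s}(\R)|+|\widetilde J_{q,s}(\R)|\prec h^{1/2},\qquad J_{q,s}(\R)-\widetilde J_{q,s}(\R)\prec h^{1/2+c\eta}.
\end{equation}
The second bound also holds for the $L^2(da/D)$ norm of $J_{q,s}(I_a)-\widetilde J_{q,s}(I_a)$.

The function $1_{I_a}(x)-1_{I_a}(B_s)$ has norm at most $(2|x-B_s|/D)^{1/2}$ in $L^2(da/D)$. Minkowski's inequality, \eqref{drift} and \eqref{Gbound} therefore give
\[
\big\|\widetilde J_{q,s}(I_a)-1_{I_a}(B_s)\widetilde J_{q,s}(\R)\big\|_{L^2(da/D)}\prec h^{1/2-\eta/4}(r_0/D)^{1/2}=h^{1/2+3\eta/4}.
\]
Taking inner products in $L^2(da/D)$, we obtain
\[
J_{q,s}(\R)J_{q',s}(\R)=\iint\Big(1-\frac{|x-y|}D\Big)_+U_{q-1,s}^xU_{q'-1,s}^yG_s^xG_s^y\,dx\,dy+O_\prec(h^{1+c\eta}).
\]
After integrating in time and substituting $y=x+hz$, this becomes
\begin{equation}\label{fejer}
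\langle N_q,N_{q'}\rangle_t=\int\big(1-h^{3\eta}|z|\big)_+\int\langle U_q^x,U_{q'}^{x+hz}\rangle_t\,dx\,dz+O_\prec(h^{c\eta}).
\end{equation}

\emph{Step 2: the brackets.} In this step $c$ and $C$ do not depend on $\eta$. Fix $|z|\le h^{-3\eta}$. By It\^o's formula and \eqref{sizeM}, the inner integral in \eqref{fejer} equals
\[
\int U_{q,t}^xU_{q',t}^{x+hz}dx+O_\prec(h^{1-\alpha}).
\]
Expand the product by \eqref{product}. By \eqref{cross}, we may replace $\langle M^x,M^{x+hz}\rangle_t$ by $\lambda\rho(z)L_t^x$, at the cost of $O_\prec(h^{c-C\eta})$.

Consider a term $\int(L_t^x)^jU_{a,b}\,dx$ with $(a,b)\ne(0,0)$. Freezing $L_t^x$ on intervals of length $h^{1/2}$ costs $O_\prec(h^c)$, by \eqref{holder}. Lemma~\ref{average} bounds what remains by $h^{-1/2}\omega(h^{1/2})=h^{(1-\alpha)/2}$. The only other term is the one with $j=q=q'$. Hence
\[
\int\langle U_q^x,U_{q'}^{x+hz}\rangle_t\,dx=1_{\{q=q'\}}\,q!\,\lambda^q\rho(z)^q\int(L_t^x)^qdx+O_\prec(h^{c-C\eta}).
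\]
Insert this into \eqref{fejer}. For small $\eta$, dominated convergence gives
\[
\langle N_q,N_{q'}\rangle_t\to1_{\{q=q'\}}\,\sigma_q^2\int(L_t^x)^qdx\quad\text{in probability}.
\]

\emph{Step 3: orthogonality to $W$.} Write $\widetilde J_s=\widetilde J_{q,s}(\R)$. By \eqref{J}, it suffices to show that $\int_0^t\widetilde J_s\,ds=o(h^{1/2})$ in $L^2$. Let $\ell=h^{1/(2H)}$. The times $s<\ell$ are negligible, so let $s\ge\ell$.

By \eqref{sizeR} and \eqref{holder}, $V_s-V_{s-\ell}\prec h^c$. BDG then gives $\sup_x|U_{q-1,s}^x-U_{q-1,s-\ell}^x|\prec h^c$, with $c$ independent of $\eta$. Applying $\E_{s-\ell}$ to \eqref{Gsr} replaces $\phi$ by a Gaussian density with standard deviation at least $ch^{1/2}$. Thus
\[
\|\E_{s-\ell}\widetilde G_s\|_{L^1(dx)}\le Ch^{-\beta}r_0^{\beta+3/2}\le Ch^{3/2-3\eta}.
\]
It follows that $\E_{s-\ell}\widetilde J_s\prec h^{1/2+c-\eta/4}+h^{3/2-3\eta}$, which is $o(h^{1/2})$ for small $\eta$. Finally, the variables $\widetilde J_s-\E_{s-\ell}\widetilde J_s$ are orthogonal at lags greater than $\ell$. So their time integral has $L^2$ norm at most $C_\varepsilon h^{1/2-\varepsilon}\ell^{1/2}$. Theorem~\ref{stable} now applies.
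\end{proof}

We now replace the bracket by the local time.

\begin{theorem}[Central limit theorem for all powers]\label{main}
Let $2/5<H<2/3$. Then the stable convergence \eqref{result} holds jointly for any finite set of integers $q\ge2$.
\end{theorem}

\begin{proof}
Here $1/4<\beta<3/4$. By Theorem~\ref{bracket}, it suffices to show that
\[
\int\big(P_q(\Delta_1^x,\lambda\bar L_1^x)-P_q(\Delta_1^x,V_1^x)\big)dx=o(h^{1/2})\quad\text{in probability}.
\]
If $\beta>1/2$, this follows from \eqref{sizeR}, because then $\delta>1/2$.

Let $1/4<\beta\le1/2$, so that $\delta=\beta$, $\gamma=2\beta$ and $\alpha=1/2$. Put $j=q-2$. A Taylor expansion in the variance, together with \eqref{end} and \eqref{sizeR}, gives
\[
P_q(\Delta_1,\lambda\bar L_1)-P_q(\Delta_1,V_1)=\binom q2U_{j,1}R_1+O_\prec(h^{2\beta}),
\]
where $U_{j,t}=P_j(M_t,V_t)$ as in the previous proof. With $A=\langle M,R\rangle$, It\^o's formula reads
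\[
U_{j,1}R_1=M_0^j\,\Pi_0+\int_0^1\big(U_{j,s}K_s+jR_sU_{j-1,s}G_s\big)dW_s+j\int_0^1U_{j-1,s}\,dA_s .
\]
Integrate in $x$. By \eqref{sizeM}, \eqref{sizeR} and BDG, the first two terms contribute $O_\prec(h^{2\beta}+h^{\beta+1/2})$. If $j\ge1$, write the last integral as $U_{j-1,1}A_1-\int_0^1A_s\,dU_{j-1,s}$. It therefore remains to prove
\begin{equation}\label{A}
\sup_t|A_t^x|\prec h^{\beta+\min(\beta,\gamma')},
\end{equation}
since this exponent exceeds $1/2$ for $1/4<\beta\le1/2$.

Put $\Gamma_t=\E_t[A_1-A_t]$. As $P_3(M-M_t,V-V_t)$ is a martingale after time $t$, we have $\E_t[(M_1-M_t)(V_1-V_t)]=\frac13\E_t(M_1-M_t)^3$. Also $M_1-M_t=\Delta_1-\Delta_t-\Theta_1(t)$. Using \eqref{binom}, we find
\begin{align*}
\Gamma_t&=\E_t\big[(M_1-M_t)(V_1-\tilde L_1)\big]=\tfrac13\E_tP_3(M_1-M_t,\tilde L_1-\tilde L_t)\\
&=\tfrac13\big(\Theta_3-3\Theta_1\Pi-\Theta_1^3\big)(t).
\end{align*}
By Lemma~\ref{clark}, the martingale $A+\Gamma$ has kernel
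\[
\tfrac13\dot\Theta_3-\Pi G-\Theta_1K-\Theta_1^2G .
\]
Proposition~\ref{moments} and \eqref{weights} give the uniform bounds $\Theta_1\prec h^\beta$, $\Pi\prec h^{2\beta}$ and $\Theta_3\prec h^{\beta+\gamma'}$. They also bound the $L^2(ds)$ norms of $G$, $K$ and $\dot\Theta_3$ by $1$, $h^\beta$ and $h^{\beta+\min(\beta,\gamma')}$, respectively. BDG now yields \eqref{A}.
\end{proof}

\section{The case of the $L^2$ modulus}\label{two}

For $q=2$, the error $R$ enters only through its spatial integral, which can be expanded one order further. Since $\int\bar L_1^x\,dx=1$, the quantity of interest is
\[
X_h=\int P_2(\Delta_1^x,\lambda\bar L_1^x)\,dx=h^{-2\beta}\int(L^{x+h}-L^x)^2dx-\lambda .
\]
For $H>3/4$, let $\mathcal R$ be the double Wiener--It\^o integral of the function $(v,v')\mapsto\int_0^1\kappa'(u-v)\kappa'(u-v')\,du$. This is a Rosenblatt variable, and its martingale representation is
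\begin{equation}\label{rosenblatt}
\mathcal R=\int_0^1\big(Y_0'(u)^2-\E[Y_0'(u)^2]\big)du+2\int_0^1\!\int_s^1Y_s'(u)\kappa'(u-s)\,du\,dW_s .
\end{equation}
We also need the nonzero constant
\[
\theta=2\int_0^\infty\tau^2\big(p_\tau''(0)-p_\tau''(1)\big)d\tau=-\frac{2^{-3\beta}\,\Gamma(1-3\beta)}{H\sqrt{2\pi}}\Big(2+\frac1{3\beta}\Big).
\]

\begin{theorem}[The $L^2$ modulus]\label{square}
Let $\mathcal Z=\sigma_2\big(\int(L^x)^2dx\big)^{1/2}Z_2$.
\begin{enumerate}[a)]
\item If $2/5<H<4/5$, then $h^{-1/2}X_h\to\mathcal Z$ stably.
\item If $H=4/5$, then $h^{-1/2}X_h\to\mathcal Z+\theta\mathcal R$ stably.
\item If $4/5<H<1$, then $h^{-4\beta}X_h\to\theta\mathcal R$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, we may assume $\beta\le1/4$. The value $H=4/5$ corresponds to $\beta=1/8$. We have
\[
X_h=\int P_2(\Delta_1^x,V_1^x)\,dx+\int R_1^x\,dx-\int_0^1(\lambda-\lambda_u)\,du .
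\]
The first term is described by Theorem~\ref{bracket}, and the last one is $O(h)$. The middle term equals $\int\Pi_0^x\,dx+\int_0^1\big(\int\dot\Pi_s^x\,dx\big)dW_s$.

Return to \eqref{pi}. By the proof of Proposition~\ref{moments}b), the region $r_2>r_1$ has weight $w_{2-2\beta}$. By Lemma~\ref{dens}c), so does the term $f^\otimes$ on $\{r_2\le r_1\}$. By \eqref{weights}, these parts contribute $O_\prec(h^{\beta+1/2})$ to $\int R_1^x\,dx$. This is negligible in all three cases.

Let $\mathcal E_h$ be the remaining contribution, which comes from $f-f^{(1)}$ on $\{r_2\le r_1\}$. Let $\varphi_v$ be the centered Gaussian density with variance $v$, and put
\[
S(m,v)=2\varphi_v(m)-\varphi_v(m+h/r_2)-\varphi_v(m-h/r_2).
\]
In the notation of the proof of Lemma~\ref{dens},
\[
\int D_{12}(f-f^{(1)})\,dx=r_2^{-1}\big(S(m_2,Q_{22})-S(0,1)\big),\qquad1-Q_{22}=\E[m_2^2].
\]
The function $S$ is even in $m$, and its derivatives are bounded by $Ca_2^2$. The bounds on $m_2$ and $\dot m_2$ in that proof give
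\begin{equation}\label{dominate}
\big[S(m_2,Q_{22})-S(0,1)\big]\le C\Lambda^2\log^2(e/r_1)\,a_2^2\,(r_2/r_1)^{4\beta}.
\end{equation}
Integrating in $\tau_2$, then in $\tau_1$, and using BDG, we get $\mathcal E_h\prec h^{\min(4\beta,\,\beta+1/2)}$. This is $o(h^{1/2})$ if $\beta>1/8$, which proves a).

Now let $\beta\le1/8$. Substitute $\tau_2=h^{1/H}\tau$, so that $h^{-2\beta}r_2^{-1}d\tau_2=\tau^{-H}d\tau$. For fixed $s$, $u_1$ and $\tau$, as $h\to0$,
\[
h^{-2\beta}m_2\to\tau^{1-H}Y_s'(u_1),\qquad h^{-2\beta}\dot m_2\to\tau^{1-H}\kappa'(u_1-s),
\]
where the first limit holds almost surely and in $L^2$. Moreover, $\partial_vS=\frac12\partial_m^2S$ and
\[
\int_0^\infty\tau^{2-3H}\,\partial_m^2S(0,1)\,d\tau=\theta .
\]
By Taylor's formula, the initial value and the kernel of $h^{-4\beta}\mathcal E_h$ have the pointwise limits
\[
\theta\int_0^1\big(Y_0'(u)^2-\E[Y_0'(u)^2]\big)du\qquad\text{and}\qquad2\theta\int_s^1Y_s'(u)\kappa'(u-s)\,du .
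\]
The passage to the limit is justified by \eqref{dominate}, which provides the majorant
\[
C\Lambda^2\log^2(e/r_1)\,\tau_1^{2H-5/2}\,\tau^{2-3H}\min(1,\tau^{-2H}).
\]
This is integrable in $(\tau_1,\tau)$ because $H>3/4$. By \eqref{rosenblatt}, $h^{-4\beta}\mathcal E_h\to\theta\mathcal R$ in $L^2$. Together with the stable convergence in Theorem~\ref{bracket}, this proves b) and c).
\end{proof}

\section{Examples}\label{examples}

\subsection{The third and fourth powers}

Let $2/5<H<2/3$. Translation invariance of Lebesgue measure gives $\int\Delta_1^x\bar L_1^x\,dx=0$. So the third power needs no centering, and Theorem~\ref{main} becomes
\[
h^{1-\frac3{2H}}\int(L^{x+h}-L^x)^3dx\longrightarrow\sigma_3\Big(\int(L^x)^3dx\Big)^{1/2}Z_3 .
\]
For the fourth power it gives
\[
h^{-1/2}\int\Big((\Delta_1^x)^4-6\lambda(\Delta_1^x)^2\bar L_1^x+3\lambda^2(\bar L_1^x)^2\Big)dx\longrightarrow\sigma_4\Big(\int(L^x)^4dx\Big)^{1/2}Z_4 .
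\]

\subsection{Brownian motion}

For $H=1/2$ we have $\lambda=4$ and $\rho(z)=(1-|z|)_+$, so that $\sigma_q^2=2^{2q+1}q!/(q+1)$. This is the constant in \eqref{campese}. In particular $\sigma_2^2=64/3$ and $\sigma_3^2=192$, in agreement with~\cite{CLMR} and~\cite{Ros}.

\end{document}
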